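\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\vocab}{\textit}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence of the Maximum Bisection Ratio]
{An Extremal Proof that the Maximum Bisection Ratio of Sparse Random Graphs Converges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of Huang's theorem that the
  maximum bisection of a sparse random graph with prescribed degrees
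  has a scaling limit, also when the edges carry random signs that are
  positive with probability $p\ge\frac12$.
  The interpolation process used in earlier proofs is replaced by an
  extremal argument: we maximize one function over a finite set and
  compare the maximizer with three of its neighbors.
\end{abstract}

\maketitle

\section{Introduction}

Scaling limits for optimization problems on random graphs usually come from
the \vocab{interpolation method} of Guerra and Toninelli \cite{GuTo}.
A large system is deformed step by step into two smaller ones,
and control of each step shows that the expected optimum
is nearly subadditive or superadditive.

Bayati, Gamarnik, and Tetali \cite{BGT} carried this out for max-cut and other
parameters of Erd\H{o}s--R\'enyi and random regular graphs,
and Salez \cite{Sal} treated general degree sequences.
Prescribed degrees make the deformation delicate, because a step is only
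controlled while both subsystems have many unmatched half-edges.
Salez drives the deformation by a random walk, stops the walk before either
supply runs low, and bounds the probability of stopping by a maximal inequality.
To extract a limit he then passes to i.i.d.\ degrees,
applies the de Bruijn--Erd\H{o}s extension of Fekete's lemma, and returns to
the given degrees by a law of large numbers in Wasserstein distance.

Huang \cite{Hua} proved convergence for the maximum bisection and its signed
variants, which are not additive over disjoint unions.
His proof introduces bisections that also bisect both subsystems,
checks a one-step inequality for them, and then invokes Salez's scheme.
Aronow and Lopatto \cite{ArLo} recently showed that max-cut has the same limit
as maximum bisection on random regular graphs.
They give a cleaner check of the one-step inequality in the unsigned case,
and they use the interpolation theorem and Huang's limit as black boxes.

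In this paper we prove Huang's theorem from scratch, without constructing a
deformation. The only inequality we quote is that of Azuma and Hoeffding.

The key idea is to look at a worst case.
Split the vertices into blocks, and record only how many edges join each pair of
blocks. Score each such record by its expected cost, plus a reward for unmatched
half-edges, minus a small charge for each edge between different blocks.
If a record of highest score had an edge between two blocks,
the reward would force both blocks to have many unmatched half-edges,
and then moving the edge into one of them would raise the score.
So the worst case is a disjoint union, which gives subadditivity.
No random walk or stopping time is needed.
The argument works for any number of blocks, so a large graph can be compared
directly with many copies of a small one. This removes the i.i.d.\ degrees and the
de Bruijn--Erd\H{o}s lemma. We also have no need for constrained bisections.

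The new step is this proof of Proposition~\ref{prop-subadd}.
It is modeled on the classical proof of the maximum principle for the heat
equation, in which one perturbs a function and examines its maximizer.
The three supporting lemmas adapt observations from \cite{BGT,Sal,Hua};
we credit and prove each where it appears.

\section{Preliminaries}

Graphs are finite and may have loops and multiple edges.
We write $G+xy$ for $G$ with one more edge joining $x$ and $y$,
and we set $\NN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$.

Given a finite set $V$ and $d:V\to\NN$, attach $d(x)$ distinct
\vocab{half-edges} to each $x\in V$, and call the set of all half-edges $\cH_d$.
A matching $\fm$ of $\cH_d$, not necessarily perfect, defines a graph $G[\fm]$
on $V$ with one edge for each pair. Unmatched half-edges are called \vocab{free}.
The random graph $\GG_d$ is $G[\fm]$ for a uniformly random maximal matching $\fm$.
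Thus $\fm$ is perfect if $|\cH_d|$ is even, and leaves one half-edge free otherwise.

For $d_n:[n]\to\NN$, let $\mu_n(\ell)$ be the fraction of vertices $x$ with
$d_n(x)=\ell$, and let $D_n=\sum_x d_n(x)$.
Let $\mu$ be a probability measure on $\NN$ with finite mean $\overline\mu$.
The sequence $\{d_n\}$ \vocab{converges in distribution} to $\mu$ if
$\mu_n(\ell)\to\mu(\ell)$ for each $\ell$ and $D_n/n\to\overline\mu$.
In that case, by dominated convergence,
\begin{equation}\label{eq-delta}
  \delta_n:=\sum_\ell \ell\,|\mu_n(\ell)-\mu(\ell)|
  =\frac{D_n}{n}-\overline\mu+2\sum_\ell \ell\,\bigl(\mu(\ell)-\mu_n(\ell)\bigr)_+
  \longrightarrow 0.
\end{equation}

\section{Results}

A \vocab{bisection} of $G$ is a map $\sigma:V(G)\to\{\pm1\}$ with
$|\sum_x\sigma(x)|\le1$.
Give the edges independent signs $\Omega(e)$, equal to $+1$ with probability $p$
and to $-1$ otherwise. The \vocab{$p$-hybrid bisection} of $G$ is
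\[
  HB_p(G)=\EE_\Omega\Bigl[\,\max_{\sigma}
  \sum_{e=xy\in E(G)}\Omega(e)\,\one\{\sigma(x)\ne\sigma(y)\}\Bigr],
\]
where $\sigma$ ranges over bisections.
In particular, $HB_1(G)$ is the size of a maximum bisection of $G$.

\begin{thm}[Huang \cite{Hua}]\label{thm-main}
  Let $\frac12\le p\le1$, and suppose that $\{d_n\}$ converges in distribution to
  a measure $\mu$ with finite mean.
  There is a finite constant $\Psi_p(\mu)$ such that
  \[
    \frac1n\EE\bigl[HB_p(\GG_{d_n})\bigr]\to\Psi_p(\mu)
    \qquad\text{and}\qquad
    \frac1n HB_p(\GG_{d_n})\to\Psi_p(\mu)\quad\text{almost surely}.
  \]
\end{thm}

The graphs $\GG_{d_n}$ may be independent or coupled in any way.
From now on $p\in[\frac12,1]$ is fixed.

\section{Frustration}

Say that $\sigma$ \vocab{violates} the edge $e=xy$ if $\sigma(x)\sigma(y)=\Omega(e)$,
that is, if $e$ is positive and uncut, or negative and cut.
Define the \vocab{frustration}
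\[
  \fg(G)=\EE_\Omega\Bigl[\,\min_\sigma\#\{\text{edges violated by }\sigma\}\Bigr],
\]
with the minimum over bisections, and put $\Phi(d)=\EE[\fg(\GG_d)]$.
The signed size of a cut is the number of positive edges
minus the number of violated edges, so
\begin{equation}\label{eq-hb}
  HB_p(G)=p\,|E(G)|-\fg(G).
\end{equation}

We need two properties of $\fg$.
The description of the increments in the second is from \cite{Hua},
following the max-cut case in \cite{BGT,Sal}.

\begin{lem}\label{lem-frustration}
  \textup{(a)} For a disjoint union, $\fg(G_1\sqcup G_2)\le\fg(G_1)+\fg(G_2)$.

  \textup{(b)} For every graph $G$, the matrix $K(x,y)=\fg(G+xy)-\fg(G)$
  is positive semidefinite, with entries in $[0,1]$.
\end{lem}
\begin{proof}
  (a) Bisections of $G_1$ and $G_2$ combine into a bisection of the union,
  after negating one of them if necessary.
  Negation does not change which edges are violated.

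  (b) Fix the signs on $G$, and let $v_x$ be the vector $(\sigma(x))_\sigma$
  indexed by the optimal bisections.
  A new edge raises the minimum by $1$ if every optimal bisection violates it,
  and otherwise leaves the minimum unchanged.
  Averaged over the sign of the new edge $xy$, the increase is
  \begin{multline*}
    p\,\one\{v_x=v_y\}+(1-p)\,\one\{v_x=-v_y\}\\
    =(2p-1)\,\one\{v_x=v_y\}+(1-p)\,\one\{v_x=\pm v_y\}.
  \end{multline*}
  The indicator matrix of an equivalence relation is positive semidefinite,
  and both coefficients on the right are nonnegative.
  Now average over the signs on $G$.
\end{proof}

Theorem~\ref{thm-main} will follow from the next estimate.

\begin{prop}\label{prop-subadd}
  Let $d:V\to\NN$ have total degree $D$, and partition $V$ into
  blocks $V_1,\dots,V_k$, some of which may be empty. Then
  \[
    \Phi(d)\le\sum_{i=1}^k\Phi(d|_{V_i})+3\sqrt{kD}.
  \]
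\end{prop}

\section{Proof of Proposition~\ref{prop-subadd}}

The \vocab{pattern} of a matching $\fm$ of $\cH_d$ is the multigraph on $[k]$
obtained from $G[\fm]$ by contracting each block to a point,
so that edges inside a block become loops.
There are finitely many patterns.
A pattern $Q$ determines the number $s_i(Q)$ of free half-edges in block $i$.
Let $F(Q)$ be the average of $\fg(G[\fm])$ over the matchings with pattern $Q$.
When $Q+ij$ is also a pattern, write
\[
  \Delta_{ij}=F(Q+ij)-F(Q).
\]
The following lemma is the one-step estimate of \cite{Sal}, stated for $k$ blocks.

\begin{lem}\label{lem-step}
  We always have $0\le\Delta_{ij}\le1$.
  If $i\ne j$, and $a=s_i(Q)$ and $b=s_j(Q)$ are at least $2$, then
  \[
    2\Delta_{ij}\le\Delta_{ii}+\Delta_{jj}+\frac1a+\frac1b.
  \]
\end{lem}
\begin{proof}
  Let $\fm$ be uniform with pattern $Q$, and let $A$ and $B$ be its sets of free
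  half-edges in blocks $i$ and $j$, where for now $i=j$ is allowed.
  Add to $\fm$ a uniform pair of distinct half-edges, one from $A$ and one from $B$.
  The law of the result is invariant under permutations of half-edges within blocks.
  These act transitively on the matchings with pattern $Q+ij$, so that law is uniform.
  Hence $\Delta_{ij}$ is the expected value of $K$ at the added pair,
  where $K$ is the matrix of Lemma~\ref{lem-frustration}(b) for $G[\fm]$.
  This gives the first claim.

  Write $K(A,B)$ for the average of $K$ over $A\times B$.
  Since $K$ is positive semidefinite,
  \[
    2K(A,B)\le K(A,A)+K(B,B).
  \]
  The diagonal is a fraction $1/a$ of $A\times A$, and $0\le K\le 1$.
  So $K(A,A)$ exceeds the average over distinct pairs in $A$ by at most $1/a$,
  and likewise for $B$. Take expectations over $\fm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-subadd}]
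  Since $0\le\Phi(d)\le D/2$, we may assume that $D\ge k$.
  Put $r=\sqrt{D/k}\ge1$ and
  \[
    w(t)=\Bigl(2-\frac tr\Bigr)_+,\qquad W(s)=\sum_{t=1}^s w(t),
  \]
  so that $0\le W\le\int_0^\infty w=2r$.
  Let $c(Q)$ be the number of non-loop edges of $Q$,
  and choose a pattern $Q^*$ that maximizes the score
  \[
    S(Q)=F(Q)+\sum_{i=1}^k W\bigl(s_i(Q)\bigr)-\frac2r\,c(Q).
  \]

  We claim that $Q^*$ has only loops.
  Suppose instead that $Q^*=Q+ij$ with $i\ne j$, and let $a=s_i(Q)$ and $b=s_j(Q)$.
  Then
  \[
    0\le S(Q^*)-S(Q)=\Delta_{ij}-w(a)-w(b)-\frac2r.
  \]
  As $\Delta_{ij}\le1$, both $w(a)$ and $w(b)$ are less than $1$, so $a,b>r$.
  In particular $a,b\ge2$, and $Q+ii$ and $Q+jj$ are patterns. We have
  \[
    S(Q+ii)-S(Q)=\Delta_{ii}-w(a)-w(a-1)\ge\Delta_{ii}-2w(a)-\frac1r,
  \]
  and similarly for $j$. By Lemma~\ref{lem-step},
  \begin{align*}
    S(Q+ii)+S(Q+jj)-2S(Q^*)
    &\ge\Delta_{ii}+\Delta_{jj}-2\Delta_{ij}+\frac2r\\
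    &\ge\frac2r-\frac1a-\frac1b>0.
  \end{align*}
  This contradicts the choice of $Q^*$ and proves the claim.

  Every pattern $P$ has $c(P)\le D/2$, so
  \[
    F(P)\le S(P)+\frac Dr\le S(Q^*)+\frac Dr
    \le F(Q^*)+2rk+\frac Dr=F(Q^*)+3\sqrt{kD}.
  \]
  Conditioning on the pattern shows that $\Phi(d)$ is an average of values $F(P)$,
  so it obeys the same bound.
  Finally, add loops to $Q^*$ until no block has two free half-edges.
  This does not decrease $F$, and a uniform matching with the resulting pattern
  consists of a uniform maximal matching in each block.
  By Lemma~\ref{lem-frustration}(a),
  \begin{equation}\label{eq-union}
    F(Q^*)\le\EE\Bigl[\fg\Bigl(\bigsqcup_{i=1}^k\GG_{d|_{V_i}}\Bigr)\Bigr]
    \le\sum_{i=1}^k\Phi(d|_{V_i}),
  \end{equation}
  which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We first check that $\Phi$ depends continuously on the degrees,
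using a coupling from \cite{Sal}.

\begin{lem}\label{lem-degrees}
  For $d,d':V\to\NN$, we have $|\Phi(d)-\Phi(d')|\le\sum_x|d(x)-d'(x)|$.
\end{lem}
\begin{proof}
  We may assume that $\cH_d$ is $\cH_{d'}$ with one extra half-edge $h$.
  From a uniform maximal matching of $\cH_d$, remove the pair containing $h$, if any.
  If two half-edges of $\cH_{d'}$ are now free, pair them.
  The result is a maximal matching of $\cH_{d'}$, and it is uniform by symmetry.
  The first operation lowers $\fg$ by an amount in $[0,1]$,
  and the second raises it by an amount in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Fix $n$, let $N\ge n$, and put $q=\lfloor N/n\rfloor$.
  Let $d':[N]\to\NN$ consist of $q$ blocks that are copies of $d_n$
  and one block of $N-qn$ vertices of degree $0$.
  Proposition~\ref{prop-subadd} gives
  \[
    \Phi(d')\le q\,\Phi(d_n)+3(q+1)\sqrt{D_n}.
  \]
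  Relabel the vertices of $d'$ so that, for each $\ell\ge1$,
  as many vertices as possible have degree $\ell$ in both $d'$ and $d_N$.
  Using $|d_N-d'|\le d_N+d'$ at the remaining vertices,
  we get from Lemma~\ref{lem-degrees} that
  \[
    |\Phi(d_N)-\Phi(d')|
    \le\sum_\ell \ell\,\bigl|N\mu_N(\ell)-qn\,\mu_n(\ell)\bigr|
    \le N(\delta_N+\delta_n)+D_n.
  \]
  Combine these bounds, divide by $N$, and use \eqref{eq-delta} to obtain
  \begin{equation}\label{eq-limsup}
    \limsup_{N\to\infty}\frac{\Phi(d_N)}{N}
    \le\frac{\Phi(d_n)}{n}+\frac{3\sqrt{D_n}}{n}+\delta_n.
  \end{equation}
  The last two terms tend to $0$ as $n\to\infty$.
  Taking the lower limit in $n$ shows that $\Phi(d_n)/n$ has a finite limit.
  This limit depends only on $\mu$ and $p$, since two sequences converging to $\mu$
  can be interleaved.
  The graph $\GG_{d_n}$ has exactly $\lfloor D_n/2\rfloor$ edges,
  so \eqref{eq-hb} gives the convergence of expectations.

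  Almost sure convergence follows by the standard martingale argument
  (cf.\ \cite{Wor}).
  Generate $\GG_{d_n}$ by listing the half-edges in uniformly random order
  and pairing the first with the second, the third with the fourth, and so on.
  Transposing two half-edges replaces at most two edges,
  so it changes $\fg$ by at most $2$.
  Reveal the list one entry at a time.
  The conditional laws for two values of the next entry differ by a transposition,
  so the Doob martingale of $\fg(\GG_{d_n})$ has increments bounded by $2$.
  By the Azuma--Hoeffding inequality, a martingale with $m$ increments bounded
  by $2$ moves by $\lambda$ or more with probability at most $2e^{-\lambda^2/(8m)}$.
  Choosing $C>0$ with $D_n\le Cn$ for all $n$, we get for every $\eps>0$
  \[
    \PP\bigl[\,|\fg(\GG_{d_n})-\Phi(d_n)|\ge\eps n\,\bigr]\le2e^{-\eps^2n/(8C)}.
  \]
  The Borel--Cantelli lemma and \eqref{eq-hb} finish the proof.
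\end{proof}

The balance condition on $\sigma$ was used only in the second inequality of
\eqref{eq-union}, applied to the $q+1$ blocks of $d'$.
Changing that one step gives two variants.

\begin{rem}
  As noted in \cite{Hua}, the theorem also holds for \vocab{$\alpha$-cuts},
  where $0<\alpha<1$ and $\sigma$ must equal $+1$ at exactly
  $\lfloor\alpha|V|\rfloor$ vertices.
  Indeed, a union of $\alpha$-cuts of the blocks becomes an $\alpha$-cut after at
  most $q$ vertices are moved from the negative side.
  That side has at least $(1-\alpha)N$ vertices and total degree at most $qD_n$,
  so moving those of least degree affects at most $q^2D_n/((1-\alpha)N)$ edges.
  This adds $D_n/((1-\alpha)n^2)=o(1)$ to the right side of \eqref{eq-limsup}.
\end{rem}

\begin{rem}
  Define $\fg_0\le\fg$ by minimizing over all $\sigma:V\to\{\pm1\}$.
  Take such a minimizer in each block, and negate them as needed, one after
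  another, to keep the running total of $\sigma$ in $[-n,n]$.
  Moving at most $n$ vertices then produces a bisection,
  and affects at most $nD_n$ edges, a bound independent of $N$.
  So \eqref{eq-limsup} holds with $\EE[\fg_0(\GG_{d_n})]$ in place of $\Phi(d_n)$.
  It follows that the expected signed max-cut, divided by $n$,
  also tends to $\Psi_p(\mu)$.
  For constant degrees and $p=1$ this is due to Aronow and Lopatto \cite{ArLo},
  who likewise balance a cut against a complemented cut of a second copy.
\end{rem}

\end{document}
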